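\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\N}{\operatorname{N}}

\begin{document}

\title[Minimal slopes and multiplicity-free actions]{Minimal slopes, tensor product and multiplicity-free actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulangeon and Nebe proved that $\mu_{min}(L\otimes M)=\mu_{min}(L)\mu_{min}(M)$ for $\OK$-lattices with multiplicity-free group actions, one of which has at most two irreducible components. We deduce their theorem from Schur's lemma and a single elementary volume inequality, without the canonical filtration, semistability or duality. The argument also gives R\'emond's extension, in which the number field, the number of components and the second lattice are arbitrary.
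\end{abstract}

\maketitle

\section*{Introduction}

Slopes were carried over from vector bundles on curves to Euclidean lattices by U.~Stuhler \cite{St}, and to lattices over the ring of integers $\OK$ of a number field $K$ by D.~Grayson \cite{Gr}. In multiplicative notation, a nonzero lattice $L$ has
\begin{itemize}
\item a \emph{slope} $\mu(L)=(\vol L)^{1/\rk L}$;
\item a \emph{minimal slope} $\mu_{min}(L)$, the least slope of a nonzero sublattice.
\end{itemize}
In 1997, J.-B.~Bost conjectured that any two such lattices satisfy
\begin{equation}\label{bost}
\mu_{min}(L\otimes M)=\mu_{min}(L)\,\mu_{min}(M).
\end{equation}

Apart from small ranks \cite{BC}, several of the first known cases came from group actions. The case where $\Aut L$ acts absolutely irreducibly goes back to Bost \cite[Proposition A.3]{Bo}. R.~Coulangeon and G.~Nebe \cite[Theorem 3.1]{CN} obtained \eqref{bost} when $K$ is totally real or CM, both lattices carry a multiplicity-free action, and one of the two representations has at most two irreducible components. G.~R\'emond \cite[Th\'eor\`eme 1.1]{Re} then showed that a multiplicity-free action on one factor is enough. Recently H.~Chen and Y.~Yuan \cite{CY} proved the whole conjecture, using geometric invariant theory and the asymptotics of Specht lattices. Another argument for Euclidean lattices, by minimization over semistable pairs and passage to high tensor powers, appears in \cite[Appendix A.2]{PKE}.

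Our purpose is to prove the theorem of Coulangeon and Nebe with as few tools as possible, and in particular with none of the results just quoted. R\'emond's more general form comes at no extra cost.

\begin{theo}
Let $K$ be a number field, and let $L$ and $M$ be nonzero $\OK$-lattices. If some subgroup of $\Aut L$ acts multiplicity-free on $KL$, then \eqref{bost} holds.
\end{theo}

The proof in \cite{CN} reduces to semistable lattices, approximates the metrics by $K$-rational ones, and determines the shape of the destabilizing subspace of a minimal counterexample. It ends by playing two index estimates, dual to each other, against one another. All these steps are dropped here. We use only the fact that the volume of a lattice is at least the product of the volumes of the kernel and the image of any morphism defined on it. A first application turns any subspace violating \eqref{bost} into an invariant one, with no appeal to the canonical filtration. Invariant subspaces split, by Schur's lemma. A second application shows that a split subspace never violates \eqref{bost}.

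The ingredients have known sources. The volume inequality is a form of the parallelogram inequality of Stuhler and Grayson. Passing to an invariant subspace is Bost's idea, and the splitting of invariant subspaces is the starting point of \cite{CN}. Filtering a subspace of a tensor product through one factor is a standard device, used for instance in the reduction to the semistable case which \cite{CN} reproduces from R\'emond. Lemma \ref{split} is a lattice analogue of Oppenheim's inequality for Hadamard products \cite{Op}. The closest earlier work is R\'emond's five-page note \cite{Re}. We know it only through its abstract and the account in \cite{Co}, so we have not compared the two proofs step by step. They may overlap, and we claim no priority for Lemma \ref{split}.

Section \ref{prel} sets up volumes and proves the inequality. Section \ref{group} contains the two facts we need about group actions, and Section \ref{main} proves the theorem.

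\section*{Notation}

Throughout, $K$ is a number field. Each infinite place is represented by an embedding $\sigma:K\hookrightarrow\C$, and $e_\sigma\in\{1,2\}$ is its local degree. Vector spaces are finite dimensional, and $E_\sigma=E\otimes_{K,\sigma}\C$. Tensor products are taken over $\OK$ for lattices and over $K$ for $K$-vector spaces.

\section{Preliminaries on $\OK$-lattices and volumes}\label{prel}

Everything in this section is classical \cite{St,Gr}. An \emph{$\OK$-lattice} in a $K$-vector space $E$ is a finitely generated $\OK$-submodule $L$ with $KL=E$, together with a positive definite Hermitian form $h_\sigma$ on each $E_\sigma$. It has a pseudo-basis, that is, $L=\bigoplus_i\mathfrak a_ib_i$ for some basis $(b_i)$ of $E$ and fractional ideals $\mathfrak a_i$. Its \emph{volume}
\[
\vol L=\N\Big(\prod_i\mathfrak a_i\Big)\prod_\sigma\det\big(h_\sigma(b_i,b_j)\big)^{e_\sigma/2}
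\]
is independent of the pseudo-basis, and passing to a submodule of finite index multiplies it by that index. The zero lattice has volume $1$.

Lattices $L$ in $E$ and $M$ in $F$ determine lattices in the following spaces:
\begin{itemize}
\item a subspace $A\subset E$ carries the \emph{sublattice} $L\cap A$, with the restricted forms;
\item the quotient $E/A$ carries $L/(L\cap A)$, where $(E/A)_\sigma$ is identified with $A_\sigma^\perp$;
\item the product $E\otimes F$ carries $L\otimes M$, with the tensor products of the forms.
\end{itemize}
By the \emph{volume of a space} we always mean that of the lattice it carries; thus $\vol A=\vol(L\cap A)$. A \emph{morphism} $E\to F$ is a $K$-linear map which sends $L$ into $M$ and has operator norm at most $1$ at every $\sigma$. The group $\Aut L$ consists of the $K$-linear automorphisms of $E$ preserving $L$ and every $h_\sigma$. It preserves the volumes of subspaces.

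\begin{lemma}\label{elem}
For subspaces $A'\subset A\subset E$ and $B\subset F$, one has
\[
\vol A=\vol(A')\vol(A/A')\qquad\text{and}\qquad
\vol(A\otimes B)=(\vol A)^{\dim B}(\vol B)^{\dim A}.
\]
\end{lemma}

\begin{proof}
Sublattices are direct summands, because the corresponding quotients are torsion free, hence projective. So a pseudo-basis of $L\cap A'$ extends to one of $L\cap A$. Projecting the new vectors onto $(A'_\sigma)^\perp$ makes the Gram matrix block diagonal without changing its determinant, which gives the first formula.

Likewise $(L\cap A)\otimes(M\cap B)$ is a direct summand of $L\otimes M$, so it is the lattice carried by $A\otimes B$. The product of two pseudo-bases is a pseudo-basis whose Gram matrices are Kronecker products, which gives the second formula.
\end{proof}

\begin{lemma}[cf. {\cite[Proposition 2]{St}, \cite[Theorem 1.12]{Gr}}]\label{ineq}
For any morphism $f:E\to F$ and any subspace $U\subset E$,
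\begin{equation}\label{ki}
\vol U\ \geq\ \vol(U\cap\ker f)\,\vol f(U).
\end{equation}
In particular, any two subspaces $U$ and $W$ of $E$ satisfy
\begin{equation}\label{para}
\vol U\,\vol W\ \geq\ \vol(U\cap W)\,\vol(U+W).
\end{equation}
\end{lemma}

\begin{proof}
The map $f$ induces a bijective morphism $U/(U\cap\ker f)\to f(U)$. This morphism does not increase Gram determinants, and it maps the first lattice onto a submodule of finite index of the second. Hence $\vol\big(U/(U\cap\ker f)\big)\geq\vol f(U)$, which is \eqref{ki} by Lemma \ref{elem}. For \eqref{para}, take for $f$ the quotient map $E\to E/W$, so that $\vol f(U)=\vol(U+W)/\vol W$.
\end{proof}

\section{Subspaces in the presence of a group action}\label{group}

\subsection{Invariant subspaces of a tensor product}

\begin{defn}
A linear action of a group $G$ on $E$ is \emph{multiplicity-free} if $E=E_1\oplus\dots\oplus E_r$, where the $K[G]$-modules $E_i$ are absolutely irreducible and no two are isomorphic.
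\end{defn}

\begin{lemma}[cf. {\cite[Proposition 2.2]{CN}}]\label{schur}
In this situation, let $G$ act on $E\otimes F$ through the first factor. Then every $G$-invariant subspace $U$ has the form $\bigoplus_{i=1}^rE_i\otimes F_i$ for some subspaces $F_i\subset F$.
\end{lemma}

\begin{proof}
A basis of $F$ identifies $E\otimes F$ with a direct sum of copies of $E$. This module is semisimple, so $U$ is a sum of images of $G$-linear maps $E_i\to E\otimes F$. By Schur's lemma, each coordinate $E_i\to E$ of such a map is a scalar multiple of the inclusion. Its image is therefore $E_i\otimes y$ for some $y\in F$. Now collect the terms with the same index $i$.
\end{proof}

\subsection{Invariant subspaces of small volume}

The next lemma takes the place of the canonical filtration.

\begin{lemma}\label{inv}
Let $\Lambda$ be an $\OK$-lattice in $V$, and let $G\leq\Aut\Lambda$. If some subspace of $V$ has volume $<1$, then some $G$-invariant subspace has volume $<1$.
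\end{lemma}

\begin{proof}
Choose $W$ of least dimension with $\vol W<1$. Among the sums of translates $gW$, $g\in G$, choose $U$ of greatest dimension with $\vol U<1$. Suppose that $gW\not\subset U$ for some $g$. Then $\vol(U\cap gW)\geq1$ by the choice of $W$, and $\vol(U+gW)\geq1$ by the choice of $U$. Since $\vol U\,\vol(gW)<1$, this contradicts \eqref{para}. Hence $U=\sum_{g\in G}gW$, which is invariant.
\end{proof}

\section{Main result}\label{main}

\begin{theorem}\label{mt}
Let $L$ and $M$ be nonzero $\OK$-lattices in $E$ and $F$, and suppose that $G\leq\Aut L$ acts multiplicity-free on $E$. Then
\[
\mu_{min}(L\otimes M)=\mu_{min}(L)\,\mu_{min}(M).
\]
\end{theorem}

It remains to bound the volume of a split subspace from below. No group is involved in this step. Only the case $m=0$ of the following lemma will be applied, but the exponent $m$ carries the induction.

\begin{lemma}\label{split}
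Assume that all subspaces of $E$ and of $F$ have volume $\geq1$. Let $A=E_1\oplus\dots\oplus E_r$ be a direct sum of subspaces of $E$, and let $F_1,\dots,F_r$ be subspaces of $F$, all of dimension at least $m\geq0$. Then $U=\bigoplus_{i=1}^rE_i\otimes F_i$ satisfies
\[
\vol U\geq(\vol A)^m.
\]
\end{lemma}

\begin{proof}
We use induction on $r$; both sides equal $1$ when $r=0$. Renumber so that $F_r$ has the least dimension among the $F_i$. As $\vol A\geq1$, we may take $m=\dim F_r$. Put
\[
A'=\bigoplus_{i<r}E_i,\qquad U'=\bigoplus_{i<r}E_i\otimes F_i,
\]
and let $\pi:E\to E/A'$ be the quotient map. The map $f=\pi\otimes\Id_F$ is a morphism, since it respects the lattices and is an orthogonal projection at each $\sigma$. Its kernel is $A'\otimes F$. From $A=A'\oplus E_r$ we get $U\cap\ker f=U'$ and $f(U)=(A/A')\otimes F_r$. Therefore
\[
\vol U\ \geq\ \vol(U')\,\vol\big((A/A')\otimes F_r\big)\ \geq\ (\vol A')^m\,\vol(A/A')^m\ =\ (\vol A)^m.
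\]
The first inequality is \eqref{ki}. The second combines the induction hypothesis, Lemma \ref{elem} and $\vol F_r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Multiplying all the forms of $L$, or all those of $M$, by $t>0$ multiplies both sides of the claimed equality by $t^{[K:\mathbb Q]/2}$. We may thus assume that $\mu_{min}(L)=\mu_{min}(M)=1$. Then all subspaces of $E$ and $F$ have volume $\geq1$, and some nonzero subspaces $A\subset E$ and $B\subset F$ have volume $1$. Lemma \ref{elem} gives $\vol(A\otimes B)=1$, so $\mu_{min}(L\otimes M)\leq1$.

Suppose that $\mu_{min}(L\otimes M)<1$. The maps $g\otimes\Id_F$, $g\in G$, are automorphisms of $L\otimes M$, so Lemma \ref{inv} provides a $G$-invariant subspace $U\subset E\otimes F$ with $\vol U<1$. By Lemma \ref{schur}, $U=\bigoplus_iE_i\otimes F_i$. Lemma \ref{split} with $m=0$ then gives $\vol U\geq1$, a contradiction.
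\end{proof}

\begin{remark}
In the two-component case of \cite{CN}, the induction amounts to one line. If $m_i=\dim F_i$ and $m_1\geq m_2$, then
\[
\vol U\ \geq\ \vol(E_1\otimes F_1)\,\vol\big((E/E_1)\otimes F_2\big)\ \geq\ (\vol E_1)^{m_1-m_2}(\vol E)^{m_2}\ \geq\ 1.
\]
In the notation of \cite[Section 3]{CN}, the first inequality says that the index $x$ is at most $a^{m_2}$. The bound used there is $x\leq a^{m_2}b^{\ell_2}$, which comes from projecting both tensor factors. Projecting only the first factor removes $b^{\ell_2}$, and this is why no dual estimate is needed.
\end{remark}

\end{document}
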